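\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\al}{\alpha}
\newcommand{\Lam}{\Lambda}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}

\title[Classes killed by every finite extension]{Symbol length of Galois cohomology classes killed by every finite extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

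\begin{document}
\begin{abstract}
By a theorem of Orlov, Vishik and Voevodsky, a nonzero class in $H^n(F,\Z/2)$ becomes a nonzero symbol over some extension of $F$. We show that for $n\geq 3$ the extension cannot in general be taken to be algebraic: there are classes of any prescribed symbol length which are killed by every nontrivial finite extension. The proof detects symbol length by a cycle of odd codimension on a maximal orthogonal Grassmannian. Its main tools are Vishik's descent theorem for cycles over function fields of quadrics, a fixed point computation, and Weil transfer.
\end{abstract}
\maketitle

\section{Preliminaries}

Our result is stated in the next section. Here we review what we need about symbols and about cycles on orthogonal Grassmannians. All fields have characteristic different from $2$, and all quadratic forms are nondegenerate.

For a field $F$ we write $H^n(F):=H^n(F,\Z/2)$, and $(a)\in H^1(F)$ denotes the class of $a\in F^\times$.

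\begin{dfn}
A \emph{symbol} in $H^n(F)$ is a cup product $(a_1)\cup\cdots\cup(a_n)$. The \emph{symbol length} of $\al\in H^n(F)$ is the least $r\geq 0$ such that $\al$ is a sum of $r$ symbols.
\end{dfn}

Let $I^nF$ be the $n$-th power of the fundamental ideal of the Witt ring. It is additively generated by the $n$-fold Pfister forms $\langle 1,-a_1\rangle\otimes\cdots\otimes\langle 1,-a_n\rangle$. By the Milnor conjectures (\cite{Vo03,OVV07}, see also \cite[\S 16]{EKM08}), sending this form to $(a_1)\cup\cdots\cup(a_n)$ defines a surjective homomorphism
$$e_n:I^nF\ra H^n(F)$$
with kernel $I^{n+1}F$. The \emph{$u$-invariant} $u(F)$ is the supremum of the dimensions of anisotropic forms over $F$.

A field is \emph{$2$-special} if the degree of each of its finite extensions is a power of $2$. Every nontrivial finite extension of such a field contains a quadratic subextension. Every field has a \emph{$2$-special closure}, that is, a $2$-special algebraic extension all of whose finite subextensions have odd degree \cite[\S 101]{EKM08}.

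\medskip

Now let $\phi$ be a form of dimension $2N+2\geq 4$ and trivial discriminant over $F$. The variety of its $(N+1)$-dimensional totally isotropic subspaces has two components, which are interchanged by any reflection. We let $X=X(\phi)$ be one of them. A bar denotes extension of scalars to a separable closure, and $\Ch:=\CH/2$. The ring $\Ch(X_E)$ is the same for all fields $E/F$ over which $\phi$ is hyperbolic, and we identify it with $\Ch(\bar X)$.

\begin{dfn}
For an extension $K/F$, an element of $\Ch(\bar X)$ is \emph{$K$-rational} if it lies in the image of $\Ch(X_K)$. We say \emph{rational} for $F$-rational.
\end{dfn}

Let $\cW$ be the tautological bundle on $\bar X$, and let $f$ and $g$ be the projections of $\PP(\cW)$ to $\bar X$ and to the quadric of $\bar\phi$. For $1\leq k\leq N$, choose a totally isotropic subspace $\Lam_k$ of dimension $N+1-k$ for $\bar\phi$ and set
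\begin{equation}\label{zdef}
z_k:=f_*g^*[\PP(\Lam_k)]\in\Ch^k(\bar X).
\end{equation}
This class does not depend on $\Lam_k$. We put $z_k:=0$ for $k>N$. The set of $k$ for which $z_k$ is not rational is the \emph{$J$-invariant} of $\phi$, in the convention of \cite{EKM08}. The following facts are proved in \cite{Vi05} and in \cite[\S\S 86--89]{EKM08}.

\begin{theorem}[Vishik]\label{structure}\leavevmode
\begin{enumerate}
\item The products $z_I:=\prod_{k\in I}z_k$, for $I\subset\{1,\ldots,N\}$, form a basis of $\Ch(\bar X)$. For $k\geq 1$ we have $z_k^2=z_{2k}$ and $c_k(\cW)=0$ in $\Ch(\bar X)$.
\item The Steenrod operations satisfy $S^i(z_k)=\binom{k}{i}z_{k+i}$.
\item The ring of rational classes is generated by those $z_k$ which are rational.
\end{enumerate}
\end{theorem}

The total operation $S=\sum_i S^i$ is a ring endomorphism which preserves rational classes \cite{Br03}. By (1), the Galois group acts trivially on $\Ch(\bar X)$. By (1) and (3), the rational classes are spanned by the $z_I$ all of whose factors are rational. In particular, \emph{if the basis element $z_k$ occurs in the expansion of a rational class, then $z_k$ is rational.}

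Finally, we recall a descent theorem, proved in characteristic $0$ in \cite[Thm. 3.1]{Vi07} and in characteristic not $2$ in \cite[Thm. 1.1]{Fi13}. The second version allows an error term coming from $2$-torsion in $\CH(\bar X)$, but this group is free.

\begin{theorem}[Vishik, Fino]\label{descent}
Let $Q$ be a smooth projective quadric of positive dimension over $F$, and let $y\in\Ch^m(\bar X)$ be $F(Q)$-rational. If $i\geq 0$ and $m-i<(\dim Q)/2$, then $S^i(y)$ is rational.
\end{theorem}

\section{Introduction}

Symbols are much better understood than arbitrary cohomology classes. For instance, a symbol is nonzero exactly when its Pfister form is anisotropic. The following result \cite[Thm. 3.2]{OVV07} is a basic means of passing from symbols to arbitrary classes.

\begin{theorem}[Orlov, Vishik, Voevodsky]\label{ovv}
Let $F$ be a field of characteristic $0$ and let $\al\in H^n(F)$ be nonzero. Then there is an extension $E/F$ such that $\al_E$ is a nonzero symbol.
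\end{theorem}

The field $E$ is obtained from a tower of function fields of quadrics. One would like to know whether a \emph{finite} extension always suffices. Equivalently, is every nonzero class a nonzero symbol on some open subgroup of the absolute Galois group?

The question has a useful reformulation. Given $\al\neq 0$ of positive degree, choose an algebraic extension $M/F$ maximal subject to $\al_M\neq 0$. Every nontrivial finite extension of $M$ kills $\al$, so it has even degree, and it follows that $M$ is $2$-special. If $\al_M$ is a symbol, then $\al$ is already a nonzero symbol over a finite subextension. So we are asking whether a class killed by every nontrivial finite extension must be a symbol. By the exact sequence of a quadratic extension, such a class is divisible by \emph{every} nonzero element of $H^1(M)$. This gives a positive answer for $n\leq 2$.

We know of no treatment of the case $n\geq 3$ in the literature. In this paper we show that the answer is negative in all of these degrees, and that there is no restriction at all on the symbol length.

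\begin{theorem}\label{main}
Let $n\geq 3$ and $r\geq 1$. Every field $F$ has a $2$-special extension $M$ with $u(M)=2^{n-1}(2^{r-1}+1)$ which carries a class $\al\in H^n(M)$ such that
\begin{enumerate}
\item the symbol length of $\al$ is $r$;
\item $\al_L=0$ for every finite extension $L\neq M$ of $M$.
\end{enumerate}
In particular, if $r\geq 2$, then $\al$ is not a nonzero symbol over any algebraic extension of $M$.
\end{theorem}

For $r=2$ the field $M$ is as small as possible in two respects. Since $u(M)=2^n+2^{n-1}<2^{n+1}$, we have $H^{n+1}(M)=0$, so $M$ has cohomological dimension exactly $n$. Moreover, over a field of smaller $u$-invariant, every nonzero anisotropic form in $I^n$ has dimension $2^n$ by Vishik's gap theorem (see \cite{Ka04}). Such a form is similar to a Pfister form, and so every class of degree $n$ is a symbol.

The field $M$ is built by Merkurjev's method of iterated function fields \cite{Me91}. Towers which force prescribed quadratic splitting fields have been used before for quaternion algebras; see \cite{GS10}. As in Vishik's work on the $u$-invariant \cite{Vi09}, the property we carry through the tower is the irrationality of a cycle. The relation between the $J$-invariant and the powers $I^n$ is studied in \cite{HK,LSZ26}. In Section \ref{upper} we extend it to a lower bound for symbol length, and in Section \ref{sharp} we show that this bound is attained. The cycle which gives the bound has odd codimension once $n\geq 3$. In Section \ref{proof} we show that such a cycle stays irrational when a quadratic extension is forced to split the form.

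Our methods are confined to the prime $2$. They also give no lower bound greater than $1$ for the transcendence degree needed in Theorem \ref{ovv}.

\section{Symbols and rational cycles}\label{upper}

In this section we show that a short expression for $e_n(\phi)$ produces a rational cycle on $X(\phi)$. For $n\geq 2$ and $s\geq 0$, set
$$j(n,s):=2^{n-2}(2^s+1)-1.$$
Thus $j(2,s)=2^s$ and $j(n+1,s)=2j(n,s)+1$.

\begin{proposition}\label{bound}
Let $n\geq 2$ and $\phi\in I^nF$. If $e_n(\phi)$ is a sum of $s$ symbols, then $z_{j(n,s)}$ is rational.
\end{proposition}

The case $s=0$ is well known; see \cite[Prop. 2.7]{LSZ26}.

\begin{proof}
We argue by induction on $s$, for all fields at once. If $s=0$, then $\phi\in I^{n+1}F$. Hence $\phi$ becomes hyperbolic over a finite tower of function fields of $(n+1)$-fold Pfister quadrics, and all classes are rational at the top of this tower. The quadrics have dimension $2^{n+1}-2$, while $j(n,0)=2^{n-1}-1<2^n-1$. Applying Theorem \ref{descent} with $i=0$ at each step, we find that $z_{j(n,0)}$ is rational.

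Now let $s\geq 1$, and let $Q$ be the Pfister quadric of one of the $s$ symbols, so that $\dim Q=2^n-2$. Over $F(Q)$ the class $e_n(\phi)$ is a sum of $s-1$ symbols. Put $m:=j(n,s-1)$ and $i:=2^{n+s-3}$. By induction $z_m$ is $F(Q)$-rational. We have
$$m-i=2^{n-2}-1<(\dim Q)/2,$$
so $S^i(z_m)$ is rational by Theorem \ref{descent}. Since $i$ is a power of $2$ and $0\leq m-i<i$, the number $\binom{m}{i}$ is odd. Therefore $S^i(z_m)=z_{m+i}=z_{j(n,s)}$.
\end{proof}

\section{Generic forms and their multiples}\label{sharp}

The goal of this section is to show that Proposition \ref{bound} can determine the symbol length exactly.

\begin{proposition}\label{witness}
Let $n\geq 2$, $r\geq 1$ and $N:=j(n,r-1)$. Every field $F$ has an extension $K$ carrying a form $\phi\in I^nK$ of dimension $2N+2$ such that $e_n(\phi)$ is a sum of $r$ symbols and $z_N$ is not $K$-rational.
\end{proposition}

We first treat the case $n=2$, and then explain how to raise the degree by one. The first step uses the usual description of cycles on a generic flag variety, as in \cite{KM06}.

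\begin{lemma}\label{base}
Proposition \ref{witness} holds for $n=2$.
\end{lemma}

\begin{proof}
Here $N=2^{r-1}$. Let $F_0:=F(a_1,b_1,\ldots,a_r,b_r)$ be purely transcendental, and let $A:=(a_1,b_1)\otimes\cdots\otimes(a_r,b_r)$. This is a division algebra of degree $2^r$. Let $B$ be its Severi--Brauer variety. By \cite[Prop. 2.1.1]{Ka96}, the map $\Ch^k(B)\ra\Ch^k(\bar B)$ is zero for all $k>0$.

Let $U$ be the $F_0$-variety of pairs $(q,W)$, where $W$ is an $(N+1)$-dimensional subspace of a fixed space of dimension $2N+2$, and $q$ is a nondegenerate form vanishing on $W$. It is open in a vector bundle over a Grassmannian. Let $F_1$ be the discriminant extension of the field of coefficients of the generic form, and let $\psi$ be the generic form viewed over $F_1$. The generic fiber of $(q,W)\mapsto q$ is then $X:=X(\psi)$. This has two consequences. First, $F_1(X)=F_0(U)$ is purely transcendental over $F_0$. Second, $\Ch(X\times B_{F_1})$ is a quotient of $\Ch(U\times B)$, so it is generated by $\Ch(B)$ and the Chern classes of the tautological bundle. By Theorem \ref{structure}(1), we conclude that
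\begin{equation}\label{zero}
\Ch^k(X\times B_{F_1})\ra\Ch^k(\bar X\times\bar B)\quad\text{is zero for all }k>0.
\end{equation}

Let $C$ be the Clifford algebra of $\psi$, let $B'$ be the Severi--Brauer variety of $C\otimes A_{F_1}$, and set $K:=F_1(B')$ and $\phi:=\psi_K$. Then $e_2(\phi)=[C_K]=[A_K]$ is a sum of $r$ symbols.

The algebra $C\otimes A_{F_1}$ splits over the function field of the smooth variety $X\times B_{F_1}$. Hence $P:=X\times B_{F_1}\times B'$ is the projective bundle of a vector bundle on $X\times B_{F_1}$. Let $\xi\in\Pic(P)$ be the class of $\mathcal O(1)$. Then
$$\bar\xi=x+bh+h'$$
for some $x\in\Pic(\bar X)$ and $b\in\Z$, where $h$ and $h'$ are the hyperplane classes of $\bar B$ and $\bar B'$. We claim that $b$ is odd. Let $\partial$ denote the obstruction in $\Br(F_1)$ to descending a Galois invariant divisor class. We have
$$0=\partial(\bar\xi)=\partial(x)+b[A]+[C]+[A].$$
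Over $F_1(X)$ the classes $\partial(x)$ and $[C]$ vanish, but $[A]$ does not. This proves the claim.

Suppose that $z_N$ is $K$-rational. Then there is $y\in\Ch^N(X\times B')$ with $\bar y\neq 0$. By \eqref{zero} and the projective bundle theorem, the pull-back of $\bar y$ to $\bar P$ must be $\bar\xi^N$. Now restrict to a subvariety $\{\mathrm{pt}\}\times\bar B\times\{\mathrm{pt}\}$. The pull-back of $\bar y$ restricts to zero, whereas $\bar\xi^N$ restricts to $h^N$. Since $N\leq 2^r-1=\dim B$, we have $h^N\neq 0$, a contradiction.
\end{proof}

The second step rests on the familiar principle that restriction to the fixed locus of an involution gives rise to Steenrod operations; compare \cite{Br03}. We use the equivariant Chow groups of \cite{EG98}.

\begin{lemma}\label{double}
Let $\rho$ be a form of dimension $2N+2$ and trivial discriminant over $F$, let $t$ be an indeterminate, and let $\phi:=\rho\perp -t\rho$ over $F(t)$. Let $1\leq j\leq N$. If $z_{2j+1}$ is $F(t)$-rational on $X(\phi)$, then $z_j$ is rational on $X(\rho)$.
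\end{lemma}

\begin{proof}
Put $m:=N+1$ and $X:=X(\rho)$, and let $V$ be the space of $\rho$. The group $\mu:=\{\pm1\}$ acts on $(V\oplus V,\rho\perp-\rho)$, trivially on the first summand and by its nontrivial character $\chi$ on the second. Write $c:=c_1(\chi)$. Let $Z$ be the component of the variety of maximal totally isotropic subspaces of $V\oplus V$ which receives the morphism
$$\iota:X\ra Z,\qquad W\mapsto W\oplus W.$$
The group $\mu$ acts on $Z$, and $\iota$ is equivariant for the trivial action on $X$. We thus have a homomorphism
$$\iota^*:\Ch_\mu(Z)\ra\Ch_\mu(X)=\Ch(X)[c].$$

The generic fiber of $(Z\times\Gm)/\mu\ra\Gm/\mu=\Spec F[t^{\pm1}]$ is $X(\phi)$. So there are surjections
$$\Ch_\mu(Z)=\Ch_\mu(Z\times\mathbb A^1)\ra\Ch\bigl((Z\times\Gm)/\mu\bigr)\ra\Ch(X(\phi)).$$
By hypothesis, there is therefore a class $y\in\Ch_\mu^{2j+1}(Z)$ whose image in the ordinary Chow ring $\Ch(\bar Z)$ is $z_{2j+1}$.

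We next choose generators of $\Ch_\mu(\bar Z)$. Fix a flag $\Lam_0\supset\cdots\supset\Lam_m=0$ of totally isotropic subspaces of $\bar V$ with $\dim\Lam_a=m-a$, such that $\Lam_0\cap W=0$ for some $W\in\bar X$. Formula \eqref{zdef} then holds on $\bar X$ for $0\leq k\leq m$, with $z_0:=0$. For $1\leq k\leq 2m-1$, put $a:=\lceil k/2\rceil$ and $b:=\lfloor k/2\rfloor$. The subspace $\Lam:=\Lam_a\oplus\Lam_b$ is totally isotropic, $\mu$-stable, and of dimension $2m-k$. Using it in \eqref{zdef}, we obtain a lift $\tilde z_k\in\Ch_\mu^k(\bar Z)$ of $z_k\in\Ch^k(\bar Z)$.

Over the separable closure, $\mu$ lies in a maximal torus of the special orthogonal group. Hence $\bar Z$ has a decomposition into Schubert cells, each of which is a linear representation of $\mu$. The classes of their closures generate $\Ch_\mu(\bar Z)$ as an $\FF_2[c]$-module and map to a basis of $\Ch(\bar Z)$. So the kernel of $\Ch_\mu(\bar Z)\ra\Ch(\bar Z)$ is generated by $c$. By induction on the degree, $c$ and the $\tilde z_k$ generate $\Ch_\mu(\bar Z)$ as a ring, and
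\begin{equation}\label{expand}
\bar y=\tilde z_{2j+1}+c\cdot p(c,\tilde z_1,\ldots,\tilde z_{2j})
\end{equation}
for some polynomial $p$ which is weighted homogeneous of degree $2j$.

We now compute $\iota^*\tilde z_k$. Let $Q$ be the quadric of $\bar\rho\perp-\bar\rho$, let $\cW$ be the tautological bundle on $\bar X$, and let $P:=\PP(\cW\oplus\cW\chi)$. By base change, $\iota^*\tilde z_k$ is the push-forward to $\bar X$ of the class $w\in\Ch_\mu(P)$ obtained by pulling back $[\PP(\Lam)]\in\Ch_\mu(Q)$.

The fixed locus of $P$ consists of two copies of $\PP(\cW)$, with inclusions $i_1$ and $i_2$. Let $h$ be the hyperplane class on $\PP(\cW)$. As the Chern classes of $\cW$ vanish, both normal bundles have top Chern class $(h+c)^m$. For the same reason,
$$\Ch_\mu(P)=\Ch(\bar X)[c][H]\big/\bigl(H^m(H+c)^m\bigr),$$
where $H$ is the equivariant hyperplane class. After inverting $c$, which is not a zero divisor, the Chinese remainder theorem shows that $(i_1^*,i_2^*)$ is injective. It follows that
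\begin{equation}\label{local}
w=i_{1*}\left(\frac{i_1^*w}{(h+c)^m}\right)+i_{2*}\left(\frac{i_2^*w}{(h+c)^m}\right).
\end{equation}

The first copy of $\PP(\cW)$ maps to $Q_1:=Q\cap\PP(\bar V\oplus 0)$, which is the quadric of $\bar\rho$. The scheme-theoretic intersection of $Q_1$ with $\PP(\Lam)$ is $\PP(\Lam_a)$. Its excess bundle is $\mathcal O(1)\otimes\chi\otimes(\bar V/\Lam_b)$, of rank $m+b$. Therefore
$$i_1^*w=g^*[\PP(\Lam_a)]\cdot(h+c)^{m+b},$$
and $i_2^*w$ is given by the same formula with $a$ and $b$ exchanged. Let $\theta:\FF_2[c][T]\ra\Ch(\bar X)[c]$ be the $\FF_2[c]$-linear map with $\theta(T^l)=z_l$ for all $l\geq 0$. Since $f_*\bigl(h^l\cdot g^*[\PP(\Lam_a)]\bigr)=z_{a+l}$, pushing \eqref{local} forward gives
$$\iota^*\tilde z_k=\theta\bigl(T^a(T+c)^b+T^b(T+c)^a\bigr).$$
This is zero if $k$ is even or $k=1$. For $k=2s+1$ with $s\geq 1$ it equals
$$\theta\bigl(c\,T^s(T+c)^s\bigr)=\sum_{l=0}^s\binom{s}{l}c^{s+1-l}z_{s+l}.$$
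By Theorem \ref{structure}(2), the last expression becomes $S(z_s)$ when we set $c=1$.

To finish, apply $\iota^*$ to \eqref{expand} and set $c=1$. The result is rational, because $\iota^*y\in\Ch(X)[c]$. By the computation above it equals $S(z_j+v)$, where $v$ is a sum of monomials $z_{s_1}\cdots z_{s_l}$, possibly empty, with $\sum_i(2s_i+1)\leq 2j$. Each of these monomials has codimension less than $j$. The map $S$ is injective and takes the finite ring of rational classes into itself, so it permutes that ring. Hence $z_j+v$ is rational, and so is its component $z_j$ of codimension $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{witness}]
We use induction on $n$, starting from Lemma \ref{base}. Suppose that $\rho\in I^nK$ has the required properties, with $N=j(n,r-1)$. The form $\phi:=\rho\perp-t\rho$ lies in $I^{n+1}K(t)$ and has dimension $2N'+2$, where $N'=2N+1=j(n+1,r-1)$. The class $e_{n+1}(\phi)=(t)\cup e_n(\rho)$ is a sum of $r$ symbols, and $z_{N'}$ is not $K(t)$-rational by Lemma \ref{double}.
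\end{proof}

\section{Proof of the main theorem}\label{proof}

We can now construct the field $M$. For convenience we state Theorem \ref{main} again.

\begin{theorem*}
Let $n\geq 3$ and $r\geq 1$. Every field $F$ has a $2$-special extension $M$ with $u(M)=2^{n-1}(2^{r-1}+1)$ which carries a class $\al\in H^n(M)$ of symbol length $r$ such that $\al_L=0$ for every finite extension $L\neq M$ of $M$.
\end{theorem*}

Let $L/K$ be a quadratic field extension and let $X$ be a smooth projective geometrically integral $K$-variety. The \emph{Weil transfer} $Y=R_{L/K}(X_L)$ is the $K$-variety with $Y(T)=X(T\times_K L)$ for all $K$-schemes $T$; see for instance \cite{Ka00}. We have $\bar Y=\bar X\times\bar X$, and an element of the Galois group which is nontrivial on $L$ exchanges the two factors. There is a canonical morphism $\delta:X\ra Y$, which becomes the diagonal over $\bar K$. The generic point of $Y$ gives a point of $X$ over the field $L\otimes_KK(Y)$.

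\begin{proof}
Let $N:=j(n,r-1)$. This number is odd because $n\geq 3$, and $2N+2=2^{n-1}(2^{r-1}+1)$. Take $K_0/F$ and $\phi\in I^nK_0$ as in Proposition \ref{witness}, and let $X:=X(\phi)$. Call an extension $K/K_0$ \emph{good} if $z_N$ is not $K$-rational. Thus $K_0$ is good. A directed union of good fields is good, since a cycle over the union is defined over one of its members.

We claim that if $K$ is good, then so are the following fields:
\begin{enumerate}
\item[(a)] any finite extension of $K$ of odd degree;
\item[(b)] the function field of the quadric of any $K$-form of dimension $2N+3$;
\item[(c)] the function field of $R_{L/K}(X_L)$, for any quadratic field extension $L/K$.
\end{enumerate}
For (a), the norm of a cycle with image $z_N$ has as its image an odd multiple of $z_N$. For (b), apply Theorem \ref{descent} with $i=0$, noting that $N<(2N+1)/2$. Case (c) is Proposition \ref{weil} below.

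Given a good field $K_i$, let $K_i'$ be the free composite of all the fields (b) and (c) attached to $K_i$. The varieties involved are geometrically integral. In particular, a quadratic extension of $K_i$ remains a field over the function field of any finite product of them. Since Weil transfer commutes with base change, each such function field is reached from $K_i$ by finitely many steps of type (b) or (c). Hence $K_i'$ is good. Let $K_{i+1}$ be a $2$-special closure of $K_i'$, which is good by (a). We set
$$M:=\bigcup_{i\geq 0}K_i,\qquad \al:=e_n(\phi_M).$$
The field $M$ is good. It is $2$-special, because any finite extension of $M$ is obtained by base change from a finite extension of some $K_i$ with $i\geq 1$.

By (b), every form of dimension $2N+3$ over $M$ is isotropic. The form $\phi_M$ is anisotropic, since an isotropic line would make $z_N$ an $M$-rational class by \eqref{zdef}. Thus $u(M)=2N+2$.

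The class $\al$ is a sum of $r$ symbols. If it were a sum of $r-1$ symbols, then $z_N$ would be $M$-rational by Proposition \ref{bound}. So its symbol length is $r$.

Finally, let $L\neq M$ be a finite extension of $M$. It contains $M(\sqrt a)$ for some nonsquare $a\in M$, and $a\in K_i$ for some $i$. By (c), applied to $K_i(\sqrt a)/K_i$, the variety $X$ has a point over $K_i'(\sqrt a)\subset L$. Therefore $\phi_L$ is hyperbolic and $\al_L=0$.
\end{proof}

It remains to justify step (c), which is the only place where the parity of $N$ is used. Some such condition is needed: once a form is split by a quadratic extension, all of its classes $z_{2k}$ are rational; compare \cite{Fi16}.

\begin{proposition}\label{weil}
Let $\phi$ be a form of dimension $2N+2$ and trivial discriminant over $K$, and let $X:=X(\phi)$. Let $L/K$ be a quadratic field extension and $Y:=R_{L/K}(X_L)$. If $j\leq N$ is odd and $z_j$ is $K(Y)$-rational, then $z_j$ is $K$-rational.
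\end{proposition}

\begin{proof}
Choose a class in $\Ch^j(X_{K(Y)})$ with image $z_j$, and lift it to a class $y\in\Ch^j(Y\times X)$. Since $\bar X$ is cellular, the K\"unneth formula gives a unique expression
$$\bar y=\sum_{I,I'}z_I\times z_{I'}\times y_{I,I'}\in\Ch^j(\bar X\times\bar X\times\bar X).$$
Restricting to the generic point of $\bar Y$ shows that $y_{\emptyset,\emptyset}=z_j$. The class $\bar y$ is Galois invariant, and the Galois group acts trivially on $\Ch(\bar X)$. So $\bar y$ is fixed by the exchange of the first two factors, which means that $y_{I,I'}=y_{I',I}$.

Now pull $y$ back along $(\delta,\mathrm{id}):X\ra Y\times X$. The terms with $I\neq I'$ cancel in pairs, and we obtain the $K$-rational class
\begin{equation}\label{squares}
z_j+\sum_{I\neq\emptyset}z_I^2\cdot y_{I,I}.
\end{equation}
By Theorem \ref{structure}(1), the basis elements of $\Ch(\bar X)$ correspond bijectively to the nonvanishing monomials in the $z_k$ with $k$ odd. As $j$ is odd, $z_j$ is a monomial with a single factor. Every monomial in the sum in \eqref{squares} has at least two factors. Hence $z_j$ occurs in the expansion of \eqref{squares}, and it is $K$-rational by the remark following Theorem \ref{structure}.
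\end{proof}

With this, Theorem \ref{main} is proved.

\end{document}
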